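\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptions}{Assumptions}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lb}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of a.c. spectrum on tree-strips]
{A short proof of absolutely continuous spectrum on the Fibonacci and similar tree-strips}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sadel proved that weakly disordered Schr\"odinger operators on the Fibonacci tree-strip, and on similar tree-strips with longer line segments, have purely absolutely continuous spectrum and continuous averaged spectral densities in a certain set of energies. We give a short proof of the full theorem, with resolvent identities and moment estimates in place of supersymmetry. It also shows that the averaged densities are locally Lipschitz in the energy and the coupling constant, at every vertex.
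\end{abstract}

\maketitle

\section{Introduction}

Fix integers $K,L\geq1$. Our trees grow from a root by a substitution rule. Every vertex $x$ carries a label $l(x)\in\{0,\dots,L\}$, and $S_{pq}$ is the number of children with label $q$ of a vertex with label $p$. The nonzero entries of $S$ are
\[
S_{00}=K,\qquad S_{p,p+1}=1\quad(0\leq p<L),\qquad S_{L0}=1 .
\]
Let $\TT_p$ be the tree whose root $0^{(p)}$ has label $p$, and let $\TT$ be the disjoint union of $\TT_0,\dots,\TT_L$. The case $K=L=1$ gives the Fibonacci trees. We write $x^-$ for the parent of $x$, and $\TT(x)$ for the \emph{cone} formed by $x$ and its descendants.

The vertices of label $0$ have $K+1\geq2$ children and will be called \emph{branch vertices}. All other vertices have one child. Two branch vertices are \emph{consecutive} if the path joining them contains no further branch vertex. They are then either adjacent or separated by a line segment of $L$ vertices. The \emph{level} of a branch vertex is the number of branch vertices among its proper ancestors. For $p\neq0$, the branch vertex of level $0$ in $\TT_p$ is denoted by $1_0^{(p)}$. It has $L-p+1$ proper ancestors.

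The random operators act on $\ell^2(\TT,\CC^m)$, the Hilbert space of the tree-strip $\TT\times\{1,\dots,m\}$, by
\begin{equation}
(H_\lb u)(x)=\sum_{y\sim x}u(y)+Au(x)+\lb V(x)u(x).
\end{equation}
Here $\lb\in\RR$, and $A$ is a real symmetric $m\times m$ matrix with eigenvalues $a_1,\dots,a_m$. The $V(x)$ are independent real symmetric matrices with a common law $\nu$. We write $H_\lb^{(p)}$ for the part of $H_\lb$ on $\TT_p$.

Purely absolutely continuous spectrum at weak disorder was first proved by Klein \cite{Kl} on regular trees, by applying the Implicit Function Theorem in spaces of supersymmetric functions. This method was carried to the Bethe strip in \cite{KS}, to tree-strips of finite cone type without line segments in \cite{Sad1}, and to the present model by Sadel in \cite{Sad2}. Aizenman, Sims and Warzel \cite{ASW} derived the persistence of absolutely continuous spectrum from the suppression of fluctuations by independent branches. Froese, Hasler and Spitzer \cite{FHS} obtained purity from moments of a hyperbolic distance. Their method was extended to the binary strip of width two in \cite{FHH}, and to scalar operators on a class of trees of finite cone type in \cite{KLW}. For scalar potentials on regular trees there are now short arguments by Drogin and Smart \cite{DS}, by Jak\v{s}i\'c, Last and Warzel \cite{JLW}, and by Jak\v{s}i\'c and Last \cite{JL}. The last of these deduces purity from a structure theorem that requires a single-site density. The stability estimates in these approaches compare the random Green's function with the free one as $\lb\to0$. The theorem of \cite{Sad2} also asserts continuity at nonzero $\lb$, and it allows any width $m$ and singular laws $\nu$. We know of no proof of it other than the original one.

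The proof below obtains stability and continuity from a single estimate: as long as the Green's matrices are close to their free values, their derivatives in $\lb$ and in the spectral parameter are bounded in $L^2(\PP)$. This bound keeps them close to the free values, and it also extends them continuously to real energies. No supersymmetric function spaces, compact operators or Implicit Function Theorem are needed. The spectral analysis of the Fr\'echet derivatives in \cite{Sad2} is replaced by one finite linear system and one geometric series.

Several ingredients are borrowed. The identity \eqref{eq-flux} is \cite[Proposition~2.1]{Sad2}, and the proof of Lemma~\ref{lem-free}(ii) is a special case of that of \cite[Lemma~5.2]{Sad2}. Our weight $\Phi$ is a matrix version of the hyperbolic weight of \cite{FHS}, and estimating such a weight over two generations follows \cite{FHS,KLW}. Controlling fluctuations by independence, and their center by the free equation, is the theme of \cite{ASW,DS,JL}; here it is applied to the derivatives. The passage from second moments to purity is Klein's \cite[Theorem~4.1]{Kl}. Everything we use from these sources is proved below.

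\medskip

Conjugating by a constant orthogonal matrix, we may assume $A=\diag(a_1,\dots,a_m)$. Let $\Delta$ be the adjacency operator on $\ell^2(\TT)$ and put
\[
\Gamma_z^{(p)}=\langle0^{(p)}|(\Delta-z)^{-1}|0^{(p)}\rangle\quad(\im z>0),\qquad
\Gamma_E^{(p)}=\lim_{\eta\downarrow0}\Gamma^{(p)}_{E+i\eta}\quad(E\in\RR),
\]
whenever the limit exists in $\CC$. Let $\Delta_d$ be the adjacency matrix of the path with $d$ vertices. The energy sets of \cite{Sad2} are
\begin{gather*}
I^{K,L}=\big\{E\in\RR:\ \Gamma^{(0)}_E\text{ exists and }\im\Gamma_E^{(0)}>0\big\}\setminus\bigcup_{d=1}^L\sigma(\Delta_d),\\
I_A^{K,L}=\bigcap_{j=1}^m\big(I^{K,L}+a_j\big).
\end{gather*}
For example, $I^{1,1}=(-\frac32\sqrt3,\frac32\sqrt3)\setminus\{0\}$ by \cite[Proposition~1.1]{Sad2}. We use nothing about these sets beyond their definition.

\begin{assumptions}
The hypotheses are those of \cite{Sad2}.
\begin{enumerate}
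\item[{\rm (V)}] The law $\nu$ has compact support.
\item[{\rm (A)}] $I_A^{K,L}\neq\emptyset$.
\end{enumerate}
\end{assumptions}

Let $\mu_x$ be the matrix-valued spectral measure at $x$, that is, the $m\times m$ diagonal block at $x$ of the spectral resolution of $H_\lb$.

\begin{theorem}\label{th-main}
Assume {\rm (V)} and {\rm (A)}. There is an open set $U\subset\RR^2$ containing $\{0\}\times I_A^{K,L}$ whose sections $U_\lb=\{E:(\lb,E)\in U\}$ have the following properties.
\begin{enumerate}[{\rm (i)}]
\item For each $\lb$, almost surely, $H_\lb$ has no singular spectrum in $U_\lb$.
\item For each $x\in\TT$, the measure $\E\mu_x$ has a density $\rho_x(\lb,\cdot)$ on $U_\lb$, and $\rho_x$ is locally Lipschitz on $U$.
\item For $x=0^{(0)}$ and for $x=1_0^{(p)}$, $1\leq p\leq L$, the matrix $\rho_x$ is positive definite throughout $U$. In particular, if $U_\lb\neq\emptyset$, then the spectrum of each $H_\lb^{(p)}$ meets $U_\lb$ with positive probability.
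\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.2]{Sad2}. There, part {\rm (ii)} asserts continuity only and excludes the proper ancestors of the vertices $1_0^{(p)}$.
\end{remark}

For $\im z>0$ let $G^{[x]}_\lb(z)=\int(t-z)^{-1}d\mu_x(t)$ be the diagonal block of $(H_\lb-z)^{-1}$ at $x$. Theorem~\ref{th-main} follows from the next result, which contains \cite[Theorem~1.4]{Sad2}.

\begin{theorem}\label{th-green}
Assume {\rm (V)} and {\rm (A)}. There is an open set $U\subset\RR^2$ containing $\{0\}\times I_A^{K,L}$ such that, for every $x\in\TT$, the map
\[
(\lb,E,\eta)\mapsto G_\lb^{[x]}(E+i\eta)\in L^2(\PP;\CC^{m\times m})
\]
extends continuously from $U\times(0,\infty)$ to $U\times[0,\infty)$. Hence so do $\E\, G_\lb^{[x]}$ and $\E\,|G_\lb^{[x]}|^2$. The extension of $\E\, G_\lb^{[x]}$ is locally Lipschitz.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th-main}]
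Stieltjes inversion gives (ii), with $\rho_x(\lb,E)=\pi^{-1}\im\E\, G_\lb^{[x]}(E+i0)$.

For (iii), take $\lb=0$ and $E\in I_A^{K,L}$. By the Schur complement formula \eqref{eq-schur} below, $G_0^{[x]}(E+i0)$ is diagonal with entries $(1/\Gamma^{(0)}_{E-a_j}-\kappa_j)^{-1}$. Here $\kappa_j=0$ if $x=0^{(0)}$, and $\kappa_j$ is the last diagonal entry of $(\Delta_{L-p+1}+a_j-E)^{-1}$ if $x=1_0^{(p)}$. This inverse exists by the definition of $I^{K,L}$. Since $\kappa_j$ is real, $\rho_x(0,E)>0$. Now replace $U$ by the open subset on which these $L+1$ densities are positive definite.

For (i), fix $\lb$, $x$ and $[a,b]\subset U_\lb$. Theorem~\ref{th-green} and Fatou's lemma give
\[
\liminf_{k\to\infty}\int_a^b\big|\Tr G_\lb^{[x]}(E+i/k)\big|^2\,dE<\infty\quad\text{almost surely.}
\]
On this event a subsequence of $\pi^{-1}\im\Tr G_\lb^{[x]}(\cdot+i/k)$ converges weakly in $L^2(a,b)$. By Stieltjes inversion the limit is a density for $\Tr\mu_x$ on $(a,b)$. There are countably many vertices, and countably many such intervals cover $U_\lb$, so (i) follows.
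\end{proof}

It remains to prove Theorem~\ref{th-green}. Sections~\ref{sec-free} and~\ref{sec-rec} collect deterministic facts. Sections~\ref{sec-mom} and~\ref{sec-der} bound moments and derivatives of the Green's matrices under the hypothesis that they are close to the free ones. Section~\ref{sec-concl} removes this hypothesis.

\section{The free Green's functions}\label{sec-free}

From now on we fix $E_0\in I_A^{K,L}$. The free Green's functions satisfy the recursion $\Gamma_z^{(p)}=-(z+\sum_qS_{pq}\Gamma_z^{(q)})^{-1}$, a special case of \eqref{eq-rec} below. By assumption, $\gamma_{pj}:=\Gamma^{(p)}_{E_0-a_j}$ exists and has positive imaginary part for $p=0$. The recursion gives the same for $p=L,L-1,\dots,1$ in turn. Put
\[
\Gamma_p=\diag(\gamma_{p1},\dots,\gamma_{pm}),\qquad \beta_j=\gamma_{0j}\gamma_{1j}\cdots\gamma_{Lj}.
\]

\begin{lemma}\label{lem-free}
$ $
\begin{enumerate}[{\rm (i)}]
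\item $\tau:=\max_j\big(K|\gamma_{0j}|^4+|\beta_j|^4\big)<1$.
\item If $M_0,\dots,M_L\in\CC^{m\times m}$ satisfy $M_p=\Gamma_p\big(\sum_qS_{pq}M_q\big)\Gamma_p$ for all $p$, then they all vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
The imaginary part of the recursion reads $\im\gamma_{pj}=|\gamma_{pj}|^2\sum_qS_{pq}\im\gamma_{qj}$. Eliminating $\im\gamma_{1j},\dots,\im\gamma_{Lj}$ gives
\begin{equation}\label{eq-flux}
K|\gamma_{0j}|^2+|\beta_j|^2=1 .
\end{equation}
Both terms are positive, so $|\gamma_{0j}|,|\beta_j|<1$, and (i) follows.

In (ii), the same elimination gives $(M_0)_{jk}=(K\gamma_{0j}\gamma_{0k}+\beta_j\beta_k)(M_0)_{jk}$. A product of two points of the upper half plane never lies in $[0,\infty)$. By Cauchy--Schwarz and \eqref{eq-flux},
\[
\re(K\gamma_{0j}\gamma_{0k}+\beta_j\beta_k)<K|\gamma_{0j}\gamma_{0k}|+|\beta_j\beta_k|\leq1 .
\]
Hence $M_0=0$, and then $M_L=\dots=M_1=0$.
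\end{proof}

\section{Recursion for the Green's matrices}\label{sec-rec}

Our parameter is $\theta=(\lb,z)\in\RR\times\CC$, always with $\eta=\im z>0$, and we set $\theta_0=(0,E_0)$. All $V(x)$ are taken in the support of $\nu$. Constants $C$ may change from line to line, but depend only on $K,L,m,A,\nu$ and $E_0$. For a matrix $M$ we write $\im M=(M-M^*)/2i$, and $\|M\|$ is its operator norm. If $M$ is random, then $\|M\|_q=(\E\|M\|^q)^{1/q}$.

For $X\subset\TT$ let $H_X$ be the compression of $H_\lb$ to $\ell^2(X,\CC^m)$, and let $R_X=(H_X-z)^{-1}$. Its $m\times m$ blocks satisfy $R_X(v,x)=R_X(x,v)^\top$ and $\im R_X(x,x)>0$. Put
\[
R=R_\TT,\qquad G_x=R_{\TT(x)}(x,x).
\]
Thus $R(x,x)=G_\lb^{[x]}(z)$, and this equals $G_x$ when $x$ is a root. The function $\theta\mapsto G_x$ depends only on the potential in $\TT(x)$, and its law depends only on $l(x)$.

The Schur complement formula gives
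\begin{equation}\label{eq-schur}
-R_X(x,x)^{-1}=z-A-\lb V(x)+\sum_{y\in X,\ y\sim x}R_{X\setminus\{x\}}(y,y),
\end{equation}
and in particular
\begin{equation}\label{eq-rec}
G_x=-W_x^{-1},\qquad W_x:=z-A-\lb V(x)+\sum_{y^-=x}G_y .
\end{equation}
If $y$ is not a root and $x\notin\TT(y)$, the two forms of the resolvent identity for the removal of the edge $\{y^-,y\}$ give
\begin{equation}\label{eq-factor}
R(x,y)=-R(x,y^-)\,G_y=-R_{\TT\setminus\TT(y)}(x,y^-)\,R(y,y).
\end{equation}

A dot denotes the derivative with respect to $\theta$ in the direction of a unit vector $(\dot\lb,\dot z)$. By (V), $R_X$ is smooth in $\theta$ and $\|\dot R_X\|\leq C\eta^{-2}$. Let $\Lambda$ be a finite subtree containing a root, and let $\partial\Lambda=\{y\notin\Lambda:y^-\in\Lambda\}$. By the Schur complement formula, $[R(x,v)]_{x,v\in\Lambda}$ is the inverse of $H_\Lambda-z-\sum_{y\in\partial\Lambda}|y^-\rangle\langle y^-|\otimes G_y$. Differentiating, we get for $x\in\Lambda$
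\begin{equation}\label{eq-der}
\dot R(x,x)=\sum_{v\in\Lambda}R(x,v)\big(\dot z-\dot\lb V(v)\big)R(v,x)+\sum_{y\in\partial\Lambda}R(x,y^-)\,\dot G_y\,R(y^-,x).
\end{equation}

We will bound the coefficients in \eqref{eq-der} by the weights
\[
\Phi_x:=\Phi(G_x),\qquad\text{where}\quad \Phi(G):=\max_{u\in\CC^m\setminus\{0\}}\frac{|u|^2+|Gu|^2}{\im\langle u,Gu\rangle}\quad\text{for }\im G>0 .
\]
Scalar products are linear in the second argument. The function $\Phi$ is continuous, and $\im G\geq\Phi(G)^{-1}$. The substitution $u=Wv$ shows that $\Phi(-W^{-1})=\Phi(W)$. Hence $\Phi_x=\Phi(W_x)\leq(1+\|W_x\|^2)/\eta$, so $\Phi_x$ is a bounded random variable for each fixed $\theta$. A matrix with imaginary part at least $c>0$ has an inverse of norm at most $1/c$. Therefore \eqref{eq-schur} implies
\begin{equation}\label{eq-child}
\|R_X(x,x)\|\leq\Phi_w\qquad\text{if }w^-=x\text{ and }\{x\}\cup\TT(w)\subset X .
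\end{equation}

\begin{lemma}\label{lem-det}
There is $r_0>0$ such that the following bounds hold whenever $|\theta-\theta_0|\leq r_0$.
\begin{enumerate}[{\rm (i)}]
\item If $x'$ is a child of $x$ and $v'$ is a child of $v$, then $\|R(x,v)\|^2\leq\Phi_{x'}\Phi_{v'}$.
\item For every vertex $x$,
\[
\Phi_x\leq C\max_{y^-=x}\Phi_y\qquad\text{and}\qquad\Phi_x\leq\big(1+\|G_x^{-1}\|^2\big)\min_{y^-=x}\Phi_y .
\]
\item If $x=0^{(0)}$, or if $x$ is a branch vertex of level at least $1$, then
\[
\|R(x,x)^{-1}\|\leq C+C\sum_v\min\{\Phi_w:\ w^-=v,\ x\notin\TT(w)\},
\]
where $v$ runs over the at most $K+2$ branch vertices consecutive to $x$.
\end{enumerate}
\end{lemma}

The sets in (iii) are not empty, because $v$ has at least two children.

\begin{proof}
(i) By symmetry we may assume that $x$ is not a proper descendant of $v$, so that $x\notin\TT(v')$. Let $\psi=R(\cdot,x)u$ with $|u|=1$. On $\TT(v')$ we have $\psi=-R_{\TT(v')}(\cdot,v')\psi(v)$. Using $\im R_X=\eta R_X^*R_X$ for $X=\TT(v')$ and for $X=\TT$, and then \eqref{eq-child}, we get
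\[
\frac{|\psi(v)|^2}{\Phi_{v'}}\leq\im\langle\psi(v),G_{v'}\psi(v)\rangle=\eta\sum_{y\in\TT(v')}|\psi(y)|^2\leq\im\langle u,R(x,x)u\rangle\leq\Phi_{x'} .
\]

(ii) With $y$ running over the children of $x$, \eqref{eq-rec} gives
\[
|u|^2+|W_xu|^2\leq C\sum_y\big(|u|^2+|G_yu|^2\big),\qquad \im W_x\geq\sum_y\im G_y .
\]
Since $\Phi_x=\Phi(W_x)$, the first bound follows. The second follows from $\im W_x\geq\Phi_y^{-1}$ and $\|W_x\|=\|G_x^{-1}\|$.

(iii) No $E_0-a_j$ is an eigenvalue of $\Delta_L$. By (V) we can therefore choose $r_0$ so that $\|R_J\|\leq C$ for every line segment $J$ of $L$ vertices. Let $X=\TT\setminus\{x\}$. By \eqref{eq-schur} it suffices to bound $R_X(y,y)$ for each neighbor $y$ of $x$. Let $v$ be the branch vertex consecutive to $x$ in the direction of $y$. By \eqref{eq-child}, $\|R_X(v,v)\|\leq\Phi_w$ for each child $w$ of $v$ with $x\notin\TT(w)$. This settles the case $y=v$. Otherwise $x$ and $v$ are separated by a segment $J$ of $L$ vertices, with ends $y\sim x$ and $s\sim v$. Only the edge $\{s,v\}$ joins $J$ to the rest of $X$, so block inversion gives
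\[
R_X(y,y)=R_J(y,y)+R_J(y,s)\,R_X(v,v)\,R_J(s,y).
\]
This has norm at most $C+C\Phi_w$.
\end{proof}

\section{The moment bound}\label{sec-mom}

We measure the distance to the free model at energy $E_0$ by
\[
\eps(\theta):=|\theta-\theta_0|+\max_{0\leq p\leq L}\|G_{0^{(p)}}-\Gamma_p\|_2 .
\]
In the next proposition the exponent $9$ is chosen only because we will need one larger than $8$.

\begin{prop}\label{prop-mom}
There is $\eps_1\in(0,r_0]$ such that $\eps(\theta)\leq\eps_1$ implies
\[
\|\Phi_x\|_9\leq C\quad\text{and}\quad\|R(x,v)\|_9\leq C\qquad\text{for all }x,v\in\TT,
\]
and $\|R(x,x)^{-1}\|_9\leq C$ for all branch vertices $x$ of level at least $1$.
\end{prop}

\begin{proof}
Let $o=0^{(0)}$. It suffices to bound $\E\,\Phi_o^9$. The weights of the other labels are then controlled by Lemma~\ref{lem-det}(ii), and the remaining bounds follow from parts (i) and (iii).

Let $B$ be the set of the $(K+1)^2$ branch vertices of level $2$ in $\TT_0$. The variables $\Phi_x$, $x\in B$, are independent and have the law of $\Phi_o$. If $y$ lies in $B$ or is an ancestor of a vertex of $B$, iterating the first bound of Lemma~\ref{lem-det}(ii) gives
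\begin{equation}\label{eq-max}
\Phi_y\leq C\max_{x\in B\cap\TT(y)}\Phi_x .
\end{equation}
Call $x\in B$ \emph{bad} if $\Phi_x>\Phi(\Gamma_0)+1$, and let $b$ be the probability of this event. Continuity of $\Phi$ at $\Gamma_0$ and Chebyshev's inequality give $b\leq C\eps(\theta)^2$.

Suppose that at most one vertex of $B$ is bad. Then every branch vertex of level $0$ or $1$ has a child $w$ whose cone contains no bad vertex, and $\Phi_w\leq C$ by \eqref{eq-max}. Using this at level $1$ in Lemma~\ref{lem-det}(iii), we get $\|G_o^{-1}\|\leq C$. Using it at level $0$ in the second bound of Lemma~\ref{lem-det}(ii), we then get $\Phi_o\leq C$.

If at least two vertices are bad, take $x\in B$ with maximal $\Phi_x$. Then $\Phi_o\leq C\Phi_x$ by \eqref{eq-max}, and some $x'\neq x$ is bad. So in all cases
\[
\Phi_o^9\leq C+C\sum_{x,x'\in B,\ x\neq x'}\Phi_x^9\,\mathbf 1_{\{x'\text{ is bad}\}} .
\]
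By independence, $\E\,\Phi_o^9\leq C+Cb\,\E\,\Phi_o^9$. The expectation is finite because $\eta>0$, and $Cb\leq\frac12$ if $\eps_1$ is small enough.
\end{proof}

\section{Mean and variance of the derivatives}\label{sec-der}

At the free point, the $(j,k)$ entry of the derivative passes from one level to the previous one with $K$ weights $\gamma_{0j}\gamma_{0k}$ and one weight $\beta_j\beta_k$. For $j=k$ their absolute values add up to $1$, so the triangle inequality gives no contraction. However, their sum differs from $1$, which controls the mean. Their squared moduli add up to less than $1$, which controls the variance.

\begin{prop}\label{prop-der}
There are $\eps_2\in(0,\eps_1]$ and $C_2<\infty$ such that $\eps(\theta)\leq\eps_2$ implies $\|\dot G_x\|_2\leq C_2$ for all $x\in\TT$ and all unit directions.
\end{prop}

\begin{proof}
Suppose not. Then there is a sequence of parameters $\theta$ and directions along which $\eps(\theta)\to0$, while the finite numbers $\sigma:=\max_p\|\dot G_{0^{(p)}}\|_2$ tend to infinity. All limits below are taken along this sequence. Passing to a subsequence, we may assume that $\eps(\theta)\leq\eps_1$ and that the maximum is always attained at the same root. Put $D_x=\dot G_x/\sigma$, so that $\|D_x\|_2\leq1$ for all $x$.

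For a vertex $x$, let $o=x_0,x_1,\dots,x_k=x$ be the path to $x$ from the root $o$ of its tree. By \eqref{eq-factor},
\[
P_x:=R(o,x)=(-1)^kG_{x_0}\cdots G_{x_k}.
\]
Since $\eps(\theta)\to0$, this converges in probability to the deterministic diagonal matrix
\[
\Pi_x:=(-1)^k\,\Gamma_{l(x_0)}\cdots\Gamma_{l(x_k)} .
\]
By Proposition~\ref{prop-mom}, $P_x$ is bounded in $L^9$, so $P_x\to\Pi_x$ in $L^8$. Now divide \eqref{eq-der} at $x=o$ by $\sigma$. The first sum then has $L^2$ norm at most $C|\Lambda|/\sigma$. Hence, for every fixed finite subtree $\Lambda\ni o$,
\begin{equation}\label{eq-lin}
\Big\|D_o-\sum_{y\in\partial\Lambda}Z_y\Big\|_2\to0,\qquad\text{where}\quad Z_y:=P_{y^-}D_yP_{y^-}^\top .
\end{equation}

\emph{Step 1: the means vanish.} Let $M_p=\E D_{0^{(p)}}$, so that $\E D_y=M_{l(y)}$. Take $\Lambda=\{0^{(p)}\}$ in \eqref{eq-lin}. Since $P_{0^{(p)}}\to\Gamma_p$ in $L^4$ and $\|D_y\|_2\leq1$, H\"older's inequality gives
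\[
M_p-\Gamma_p\Big(\sum_qS_{pq}M_q\Big)\Gamma_p\to0\qquad(0\leq p\leq L).
\]
By Lemma~\ref{lem-free}(ii), the left sides define an invertible linear map of $(M_0,\dots,M_L)$. Thus $\E D_y\to0$ for every $y$.

\emph{Step 2: the cross terms vanish.} From now on let $o$ be a fixed root with $\|D_o\|_2=1$. Fix $n\geq1$, and let $B_n$ be the set of branch vertices of level $n$ in its tree. Let $\Lambda$ consist of the vertices of $B_n$ and their ancestors. Then $\partial\Lambda$ is the set of children of vertices of $B_n$.

For distinct $y,y'\in\partial\Lambda$, expand $\Tr Z_y^*Z_{y'}$ in matrix entries. Each term has the form $fg$, where $f$ is a product of four entries of $\overline{P_{y^-}}$ and $P_{(y')^-}$, and $g$ is an entry of $\overline{D_y}$ times an entry of $D_{y'}$. The factor $f$ converges in $L^2$ to a constant. Since $D_y$ and $D_{y'}$ are independent, $\|g\|_2\leq1$, and $\E g\to0$ by Step~1. Hence $\E(fg)\to0$. Using \eqref{eq-lin} and the matrix inequalities $\|Z\|^2\leq\Tr Z^*Z\leq m\|Z\|^2$, we conclude that
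\begin{equation}\label{eq-diag}
1\leq m\,\limsup\sum_{y\in\partial\Lambda}\E\|Z_y\|^2 .
\end{equation}

\emph{Step 3: the diagonal terms are small.} Let $y\in\partial\Lambda$ and $x=y^-\in B_n$. The matrices $P_x$ and $D_y$ are dependent, and we separate them by means of a second child $w\neq y$ of $x$. By \eqref{eq-factor}, $P_x=Q_xR(x,x)$ with $Q_x:=-R_{\TT\setminus\TT(x)}(o,x^-)$. So \eqref{eq-child} gives
\[
\|Z_y\|^2\leq\|Q_x\|^4\,\Phi_w^4\,\|D_y\|^2 .
\]
The three factors depend on the potential in the disjoint sets $\TT\setminus\TT(x)$, $\TT(w)$ and $\TT(y)$, so they are independent. Since $Q_x=P_xR(x,x)^{-1}$, Cauchy--Schwarz and Proposition~\ref{prop-mom} yield
\[
\E\|Z_y\|^2\leq C\,\E\|Q_x\|^4\leq C\,\|P_x\|_8^4\,\|R(x,x)^{-1}\|_8^4\leq C\,\|P_x\|_8^4 ,
\]
with $C$ independent of $n$. The right side converges to $C\|\Pi_x\|^4$.

Going from a branch vertex $x$ to a consecutive one of the next level multiplies $|(\Pi_x)_{jj}|$ by $|\gamma_{0j}|$ for $K$ of the choices, and by $|\beta_j|$ for the remaining one. Therefore \eqref{eq-diag} implies
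\[
1\leq C\sum_{x\in B_n}\|\Pi_x\|^4\leq C\sum_{j=1}^m\big(K|\gamma_{0j}|^4+|\beta_j|^4\big)^n\leq C\tau^n .
\]
The constant does not depend on $n$, and $\tau<1$ by Lemma~\ref{lem-free}(i). For large $n$ this is a contradiction.
\end{proof}

\section{Conclusions}\label{sec-concl}

A standard continuity argument removes the hypothesis on $\eps(\theta)$.

\begin{prop}\label{prop-boot}
Let $r=\eps_2/(4+4C_2)$. Then $\eps(\theta)<\eps_2$ on the half ball $\Omega=\{\theta:\ |\theta-\theta_0|<r,\ \im z>0\}$.
\end{prop}

\begin{proof}
By the definition of $\Gamma_p$, we have $\eps(0,E_0+i\eta)\to0$ as $\eta\downarrow0$. So there is $\theta_1\in\Omega$ with $\eps(\theta_1)<\eps_2/2$. The function $\eps$ is continuous on the convex set $\Omega$. If $\eps(\theta)\geq\eps_2$ for some $\theta\in\Omega$, let $\theta'$ be the first point on the segment from $\theta_1$ to $\theta$ at which $\eps=\eps_2$. Proposition~\ref{prop-der} applies between $\theta_1$ and $\theta'$. Integrating the derivative gives
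\[
\eps_2=\eps(\theta')\leq\eps(\theta_1)+(1+C_2)|\theta'-\theta_1|<\frac{\eps_2}2+2r(1+C_2)=\eps_2 ,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-green}]
By Proposition~\ref{prop-boot}, the bounds of Propositions~\ref{prop-mom} and~\ref{prop-der} hold throughout $\Omega$. Fix $x\in\TT$ and write $F(\theta)=R(x,x)=G_\lb^{[x]}(z)$. Apply \eqref{eq-der} with $\Lambda$ the path from the root to $x$. H\"older's inequality gives $\|\dot F\|_1\leq C_x$ on $\Omega$, where constants $C_x$ may also depend on $x$. Thus
\[
\|F(\theta)-F(\theta')\|_1\leq C_x|\theta-\theta'|\qquad(\theta,\theta'\in\Omega),
\]
and $\E F$ is Lipschitz on $\Omega$. Moreover $\|F\|_3\leq C$, so the inequality $\|\cdot\|_2\leq\|\cdot\|_1^{1/4}\|\cdot\|_3^{3/4}$ gives
\[
\|F(\theta)-F(\theta')\|_2\leq C_x|\theta-\theta'|^{1/4}\qquad(\theta,\theta'\in\Omega).
\]
Hence $F$ extends to a continuous $L^2$-valued function on the closure of $\Omega$.

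The radius $r=r(E_0)$ does not depend on $x$. Let $U$ be the union, over $E_0\in I_A^{K,L}$, of the open discs in $\RR^2$ with center $(0,E_0)$ and radius $r(E_0)$. The extensions agree on overlaps, since they are limits of the same function. This proves the assertions near every point of $U\times\{0\}$. Near points with $\eta>0$ they follow from $\|\dot R\|\leq C\eta^{-2}$.
\end{proof}

\end{document}
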